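\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mC}{\mathcal C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mP}{\mathcal P}
\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sX}{\mathsf X}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title[CTMCs Against Multi-Clock Timed Automata]{The Complexity of Model Checking
Continuous-Time Markov Chains Against Multi-Clock Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

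\begin{abstract}
We study the probability that a finite continuous-time Markov chain (CTMC) is
accepted by a deterministic timed automaton (DTA) with finite or Muller acceptance.
Chen, Han, Katoen and Mereacre described it by Volterra integral equations, which
they reduced to a finite linear system for one clock. We show that for any number of
clocks it is, up to an error $2^{-n}$, a reachability probability in a finite
rational Markov chain of size polynomial in $n$. For a fixed number of clocks the
size is also pseudo-polynomial in the input. In general, approximation is
PSPACE-complete, even if exponentially many bits are required. Exact comparison with
$1/2$ is undecidable with three clocks, already when the CTMC is the Poisson process
of rate one. For two clocks we obtain an exact finite linear system whose
coefficients are solutions of linear differential equations. Decidability remains
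open in this one case, and we place it between two zero-testing problems for such
solutions.
\end{abstract}

\maketitle

\section{Introduction}

Continuous-time Markov chains (CTMCs) describe systems whose components work, fail
and recover after random delays. A real-time requirement on such a system can be
written as a deterministic timed automaton (DTA), which reads the labels and
residence times along a path and accepts or rejects it. Quantitative verification
asks for the probability $\Pr(\mC\models\mA)$ that the DTA $\mA$ accepts a random
path of the CTMC $\mC$.

Chen, Han, Katoen and Mereacre~\cite{CHKM11} showed that this probability is given by
the least solution of a system of Volterra integral equations. For a DTA with one
clock they turned that system into finitely many linear equations, and they noted
that their reduction breaks down at two clocks. The later algorithms for several
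clocks~\cite{Fu13,FKLXZ18} discretise the clock values, at a cost that is exponential
in the number of correct bits.

\begin{exa}
A server runs backups and health checks at random times until it is shut down.
Consecutive backups must be at most $3$ time units apart, and consecutive checks at
most $2$. A DTA for this requirement uses one clock for each deadline. There is no
overall time bound, and when one clock is reset the other still holds an arbitrary
real value. This remaining value is what obstructs a finite system of equations.
\end{exa}

We ask how the cost of verification grows with the accuracy, whether a finite linear
system exists beyond one clock, and whether the probability can be compared exactly
with a threshold. Let $k$ be the number of clocks, $c$ the largest constant in a
guard, $\lambda$ the largest exit rate rounded up, and $\|\mC,\mA\|$ the binary
length of the input. Our results are the following.
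\begin{enumerate}[(1)]
\item In time $(\|\mC,\mA\|+\lambda+c+n)^{O(k^2)}$ one can build and solve a finite
discrete-time Markov chain (DTMC) with rational entries, in which a reachability
probability is within $2^{-n}$ of $\Pr(\mC\models\mA)$ (Theorem~\ref{thm:dtmc}). The
chain records only the ranks of the reset times among recent events. These ranks form
an exact countable Markov chain, and large ranks are exponentially unlikely.
\item Approximating $\Pr(\mC\models\mA)$ within $2^{-n}$ is PSPACE-complete, with all
numbers, including $n$, written in binary (Theorem~\ref{thm:pspace}).
\item For $k=2$, the probability is determined exactly by a finite linear system whose
coefficients are solutions of linear ordinary differential equations (ODEs)
(Theorem~\ref{thm:two}).
\item For $k=3$, it is undecidable whether $\Pr(\mC\models\mA)>1/2$, even for the
one-state CTMC of rate one (Theorem~\ref{thm:three}). Counters are stored as numbers
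of vanishing moments of signed densities. An integration by parts on the torus
allows all three clocks to be reset without disturbing the counters.
\end{enumerate}
With one clock, the coefficients in~\cite{CHKM11} are entries of matrix exponentials,
so exact comparison is decidable by the Lindemann--Weierstrass argument
of~\cite{ASSB00}. We do not settle decidability for two clocks.
Corollary~\ref{cor:upper} and Proposition~\ref{prop:lower} show that an answer in
either direction would settle a zero-testing problem for linear ODEs that is, as far
as we know, open.

\subsection*{Related work}
Single-clock specifications go back to Donatelli, Haddad and Sproston~\cite{DHS09}.
For several clocks, Fu~\cite{Fu13} corrected the measurability proof of~\cite{CHKM11}
and gave a finite-difference scheme with an error bound. Feng et al.~\cite{FKLXZ18}
solve the same differential equations along their characteristics. Both error bounds
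decrease only polynomially with the mesh width. Chen et al.~\cite{CDKM11} treat
bounded time by limiting the number of jumps and enumerating paths. Convergence
results for more general models appear in~\cite{BKKKR11,BBBC18}.

Bertrand et al.~\cite{BBB14} proved that almost-sure verification of reactive
stochastic timed automata is PSPACE-complete. The regeneration argument of
Section~\ref{sec:product} is a quantitative version of their use of regions in which
all clocks are large, and our hardness proof in~(2) is a variant of the reductions
in~\cite{AD94,BBB14}. The new part of~(2) is the upper bound.

Lindemann and Th\"ummler~\cite{LT99} observed separable kernels for Petri nets with
concurrent deterministic transitions. The passage from such kernels to ODEs is
classical~\cite{GK84}, and Asarin, Basset and Degorre~\cite{ABD15} use a reduction to
ODEs for the entropy of certain timed languages. Result~(3) applies this method.

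Quantitative reachability is undecidable for stochastic timed games with two
players~\cite{BF09} or one player~\cite{ABKMT16}. Those proofs let a player choose
exact delays. The case without players is listed as open in
\cite[Table~1]{ABKMT16}, and~(4) answers it. Our proof uses Conway's iteration
problem~\cite{Con72}, Turakainen's idea of simulating signed weights by
probabilities~\cite{Tur69}, and classical identities for Gegenbauer
polynomials~\cite{Sze75}, which we rederive.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the models, and Section~\ref{sec:product} studies
their product. Section~\ref{sec:many} proves~(1) and~(2), Section~\ref{sec:two}
proves~(3), and Section~\ref{sec:three} proves~(4). Section~\ref{sec:concl} states
what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\{t\}$ for the fractional part of $t$. The expression $[\,\cdot\,]$ is $1$
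if the enclosed condition holds and $0$ otherwise.

\subsection{Continuous-time Markov chains}
\begin{defi}[CTMC]
A \emph{CTMC} $\mC=(S,\mathit{AP},L,s_0,\mathbf P,E)$ consists of a finite state set
$S$, a labelling $L:S\to2^{\mathit{AP}}$, an initial state $s_0$, a rational
stochastic matrix $\mathbf P$, and exit rates $E:S\to\mathbb Q_{>0}$.
\end{defi}
The chain stays in $s$ for an exponential time of rate $E(s)$ and then moves to $s'$
with probability $\mathbf P(s,s')$. Self-loops count as transitions. We write
$\mP_\lambda$ for the one-state CTMC of rate $\lambda$. Its transition times form a
Poisson process.

\subsection{Deterministic timed automata}
\begin{defi}[DTA]
A \emph{DTA} has a finite set $Q$ of locations, an initial location, $k\ge1$ clocks,
and finitely many edges $q\xrightarrow{a,g,X}q'$. Here $a\subseteq\mathit{AP}$, the
guard $g$ is a conjunction of comparisons of clocks with natural numbers, and $X$ is
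a set of clocks. Distinct edges with the same source and letter have disjoint guards.
\end{defi}
Clocks start at $0$ and advance at rate $1$. When $\mC$ leaves $s$, the DTA takes the
edge with letter $L(s)$ whose guard holds, and resets the clocks in $X$. It rejects if
there is no such edge. Under \emph{finite acceptance} it accepts on reaching an
accepting location. Under \emph{Muller acceptance} it accepts if the set of locations
visited infinitely often belongs to a given family. We take $c\ge1$.

The \emph{threshold problem} asks, for $\mC$, $\mA$ and a rational $p$, whether
$\Pr(\mC\models\mA)>p$. The \emph{approximation problem} asks the same question, given
also $n\ge1$ and the promise $|\Pr(\mC\models\mA)-p|>2^{-n}$.

\section{The Product and Its Long-Run Behaviour}\label{sec:product}

This section reduces acceptance to reaching a configuration in which all clocks
exceed $c$, and bounds the time this takes. Add a rejecting sink $q_\bot$ to $\mA$.
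Finite acceptance becomes a Muller condition once the accepting locations are made
absorbing, so we treat only Muller acceptance.

\begin{defi}[Uniformised product]
The \emph{control states} are $\Loc=S\times(Q\cup\{q_\bot\})$. A \emph{configuration}
is a control state together with a clock valuation. \emph{Events} occur at the points
of a Poisson process of rate $\lambda=\lceil\max_sE(s)\rceil$. At an event in control
state $\langle s,q\rangle$, nothing happens with probability $1-E(s)/\lambda$. With
probability $E(s)\mathbf P(s,s')/\lambda$ the CTMC moves to $s'$ and the DTA reads
$L(s)$.
\end{defi}

By thinning, the product has the law of $\mC$ observed by $\mA$. Almost surely no
clock has a value in $\{0,\dots,c\}$ at an event. The distribution of the new control
state and of the reset set then depends only on the old control state and on
\[
\kappa=\bigl(\min(\lfloor x\rfloor,c)\bigr)_{x\text{ a clock}} .
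\]
Let $p_{\min}$ be the least positive number of the form $1-E(s)/\lambda$ or
$E(s)\mathbf P(s,s')/\lambda$.

A clock is \emph{dead} if it exceeds $c$. Its exact value is then irrelevant. Write
$\ell\rightsquigarrow\ell'$ if, starting in $\ell$ with all clocks dead, the control
state $\ell'$ is visited with positive probability. Put
\[
R=|\Loc|\,(8ck)^k,\qquad T_1=(R+3)(c+1),\qquad
\Delta=R\lceil\log_2(R/p_{\min})\rceil+2\lambda T_1 .
\]

\begin{lem}\label{lem:reach}
The relation $\rightsquigarrow$ is a preorder and is given by reachability in a graph
with at most $R$ vertices. If $\ell\rightsquigarrow\ell'$, then from every
configuration with control state $\ell$ the following has probability at least
$2^{-\Delta}$: after $T_1$ time units the control state is $\ell'$ and all clocks
exceed $c+1$.
\end{lem}

\begin{proof}
Call a finite run \emph{generic} if its delays are positive, its discrete choices have
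positive probability, and no clock lies in $\{0,\dots,c\}$ at an event. If
$\ell\rightsquigarrow\ell'$, a generic run leads from $\ell$, with all clocks dead, to
$\ell'$.

Region equivalence is a time-abstract bisimulation with at most
$k!\,2^k(2c+2)^k\le(8ck)^k$ classes~\cite{AD94}. It preserves $\kappa$ and the
condition on clock values. Generic runs therefore correspond to paths in a graph on
pairs of a control state and a region. If there is a generic run to $\ell'$, there is
one with $r\le R$ events, and its delays can be shortened to at most $c+1$.

Perturb its event times $t_1<\dots<t_r$ so that their fractional parts are distinct
and nonzero and $t_r<R(c+1)+1$. The time vectors with the same integer parts and the
same order of fractional parts form a simplex of volume $1/r!$. All of them give the
same numbers $\lfloor t_i-t_j\rfloor$, hence the same $\kappa$ at every event.

From an arbitrary configuration with control state $\ell$, require a pause of length
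$c+1$, then $r$ events with times in this simplex and the given discrete choices, and
then no event until time $T_1$. The last pause is longer than $c+1$. The probability
of all this is at least
\[
\lambda^re^{-\lambda T_1}p_{\min}^r/r!\ \ge\ 2^{-\Delta}.
\]
This proves the bound. It also shows that the existence of a generic run implies
$\ell\rightsquigarrow\ell'$. Applying the bound twice gives transitivity.
\end{proof}

An equivalence class of $\rightsquigarrow$ is a \emph{bottom class} if no other class
is reachable from it. It is \emph{accepting} if its set of DTA locations belongs to
the Muller family. A configuration is \emph{settled} if all clocks are dead and its
control state lies in a bottom class.

\begin{prop}\label{prop:settle}
From any configuration, a settled configuration is almost surely reached. Almost
surely, all settled configurations of a run have the same class, and the run is
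accepted if and only if this class is accepting.
\end{prop}

\begin{proof}
Every control state is related to one in a bottom class, so the first claim follows
from Lemma~\ref{lem:reach}. After a settled configuration with class $B$, the control
state almost surely stays in $B$, by the definition of $\rightsquigarrow$. By
Lemma~\ref{lem:reach}, each element of $B$ is then visited in each period of length
$T_1$ with conditional probability at least $2^{-\Delta}$. So $B$ is almost surely the
set of control states visited infinitely often.
\end{proof}

\section{Verifying CTMCs Against DTA with Arbitrarily Many Clocks}\label{sec:many}

We first replace the product by a countable DTMC, without any error. We then truncate
this DTMC and derive the complexity of approximation.

\subsection{The rank chain}
Put $M=5\lambda c$. Divide time into \emph{slots} $[j/M,(j+1)/M)$ for
$j=0,1,\dots$. An event at time $(j+u)/M$ with $0\le u<1$ has slot $j$,
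\emph{offset} $u$ and \emph{track} $j\bmod M$. A clock inherits these three attributes
from its last reset, and initially they are all $0$. The \emph{age} $a_x$ of clock $x$
is the current slot number minus the slot number of $x$.

At an event with offset $u$, a clock $x$ with offset $u_x$ has value
$(a_x+u-u_x)/M$. We say that $x$ has \emph{expired} if $a_x>cM$. It is then dead.
Otherwise
\begin{equation}\label{eq:kappa}
\kappa_x=\lfloor a_x/M\rfloor-[\,M\mid a_x\text{ and }u<u_x\,].
\end{equation}
Thus offsets are compared only within a track.

For each track keep a sorted \emph{list} of the offsets of its events. Empty the list
at every slot boundary at which no unexpired clock lies on that track. For an
unexpired clock $x$, let $N_x$ be the length of the list of its track, and let its
\emph{rank} $r_x$ be the number of entries that are at most $u_x$.

\begin{defi}[Rank chain]\label{def:rank}
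A state of the DTMC $\mD$ consists of a control state and, for each clock, either a
triple $(a_x,r_x,N_x)$ or the mark ``expired''. Initially all triples are $(0,0,0)$.
Inside a slot the state also holds three counters $(i,N,\nu)$. The moves are as
follows.
\begin{enumerate}[(a)]
\item \emph{Start of a slot.} If all clocks have expired and the control state is in a
bottom class, stop, and accept if and only if that class is accepting. Otherwise draw
$\nu$ from the Poisson distribution with mean $\lambda/M$ and set $i=0$. Set $N=N_x$
if some unexpired clock $x$ has $M\mid a_x$, and $N=0$ if there is none.
\item \emph{Scan}, while $\nu>0$. With probability $(N-i)/(N-i+\nu)$, increment $i$.
With the remaining probability an event occurs. In that case:
\begin{itemize}
\item compute $\kappa$ by~\eqref{eq:kappa}, reading $u<u_x$ as $r_x>i$, and draw the
new control state and the reset set as in the product;
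\item for each unexpired $x$ with $M\mid a_x$, increment $N_x$, and increment $r_x$ if
$r_x>i$;
\item increment $i$ and $N$, decrement $\nu$, and give each reset clock the triple
$(0,i,N)$.
\end{itemize}
\item \emph{End of a slot}, when $\nu=0$. Drop the counters, increment all ages, and
mark the clocks that have expired.
\end{enumerate}
\end{defi}

In~(b), $N$ is the length of the current list, $i$ is the number of its entries
already passed, and $\nu$ is the number of events still to come in the slot.

\begin{exa}
Suppose that a slot starts with $a_x=M$, $r_x=2$ and $N_x=3$, and contains one event.
The event falls into each of the four gaps of the list with probability $1/4$. So the
guard $x<1$ holds at this event with probability $2/4$.
\end{exa}

\begin{lem}\label{lem:exact}
The sequence of states read off from a run of the product has the law of $\mD$.
\end{lem}

\begin{proof}
We maintain the following invariant at slot boundaries. Given the sequence of states
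so far, the lists are independent, and each is a sorted sample of independent uniform
variables. This is true initially, and emptying a list preserves it.

The number $\nu$ of events in the next slot is independent of the past and has the law
in~(a). Given $\nu$, their offsets are independent and uniform. Merge them with the
$N$ entries of the current list. By exchangeability, the pattern of old and new
entries is uniform among the $\binom{N+\nu}{\nu}$ possibilities, and it is independent
of the merged sorted list. Reading a uniform pattern from left to right gives the
probabilities in~(b).

By~\eqref{eq:kappa}, the states visited during the slot depend only on the state at
its start, the pattern, and fresh discrete choices. They are therefore conditionally
independent of the updated lists, and the invariant holds at the next boundary.
\end{proof}

\subsection{Truncation}
Say that a slot \emph{overflows} if $\nu\ge1$ and $N+\nu>d$ in step~(a).

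\begin{lem}\label{lem:tail}
Each slot overflows with probability at most $2^{-d}$.
\end{lem}

\begin{proof}
Fix slot $j$. Extend the Poisson process to negative times, for the purpose of an
upper bound only. Group the slots $j,j-M,j-2M,\dots$ into blocks of $c$ consecutive
members. The numbers $Y_1,Y_2,\dots$ of events in these blocks are independent Poisson
variables with mean $c\lambda/M=1/5$. Let $\sigma$ be the least index with
$Y_\sigma=0$. If $\nu\ge1$, then $\sigma\ge2$.

Just after the latest slot of block $\sigma$, any clock last reset in an earlier slot
of this track has expired. So the list is empty at that boundary: either it has just
been emptied, or the track has had no event since time $0$. Hence
$N+\nu\le Y:=Y_1+\dots+Y_{\sigma-1}$.

Since $\mathbb E\bigl(2^{Y_1}[Y_1>0]\bigr)=e^{1/5}-e^{-1/5}<1/2$, summing over
$\sigma$ gives $\mathbb E\,2^Y\le\sum_{i\ge0}2^{-i}=2$. Markov's inequality yields
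$\Pr(Y\ge d+1)\le2^{-d}$.
\end{proof}

Let $\mD_d$ be obtained from $\mD$ by conditioning each draw of $\nu$ on $\nu\le d$,
and by rejecting at an overflow. The conditioned probabilities are proportional to
$(5c)^{-\nu}/\nu!$, so all entries of $\mD_d$ are rational.

\begin{thm}\label{thm:dtmc}
Let $n\ge1$ and $d=n+1+\Delta+\lceil\log_2((n+1)T_1M)\rceil$. Then
\[
\bigl|\Pr(\mD_d\text{ accepts})-\Pr(\mC\models\mA)\bigr|\le2^{-n}.
\]
The chain $\mD_d$ has at most $2+2|\Loc|(cM+2)^k(d+1)^{2k+3}$ states. It can be built
and solved in time $(\|\mC,\mA\|+\lambda+c+n)^{O(k^2)}$.
\end{thm}

\begin{proof}
If all clocks exceed $c+1$ at a slot boundary, they have all expired. Put
$T=(n+1)2^\Delta T_1$. By Lemmas~\ref{lem:reach} and~\ref{lem:exact}, $\mD$ fails to
stop by time $T$ with probability at most
\[
(1-2^{-\Delta})^{(n+1)2^\Delta}\le2^{-n-1}.
\]
When it stops, its verdict is almost surely that of $\mA$, by
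Proposition~\ref{prop:settle}. By Lemma~\ref{lem:tail}, one of the first $TM$ slots
overflows with probability at most $TM2^{-d}\le2^{-n-1}$.

Couple $\mD_d$ with $\mD$ by using the same $\nu$ whenever $\nu\le d$. The two chains
agree until $\mD$ first overflows. So outside the two exceptional events they give the
same verdict, which proves the error bound.

In $\mD_d$ the numbers $r_x,N_x,i,N,\nu$ are all at most $d$, which gives the number
of states. Moreover $d\le O(n)+(\|\mC,\mA\|+\lambda+c)^{O(k)}$. The bottom classes are
found by Lemma~\ref{lem:reach}, and reachability probabilities of a rational DTMC are
computable in polynomial time.
\end{proof}

For fixed $\mC$ and $\mA$, the chain thus has $O(n^{2k+3})$ states. The bound requires
no assumption on how quickly the product mixes.

\subsection{The complexity of approximation}

\begin{thm}\label{thm:pspace}
The approximation problem is PSPACE-complete, with all numbers in binary. It is
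already PSPACE-hard to distinguish probability $0$ from probability $1$ for
$\mC=\mP_1$, with finite acceptance and constants in unary.
\end{thm}

\begin{proof}
\emph{Upper bound.} Even for binary $n$, $c$ and $\lambda$, the numbers $R$ and $d$
and the size of $\mD_d$ are at most exponential in the input length. Each bit of the
description of $\mD_d$ is computable in polynomial space. Indeed, this needs only
reachability in the graph of Lemma~\ref{lem:reach}, and sums and products of
exponentially many integers of exponential length.

After removing the states that cannot reach acceptance, $\Pr(\mD_d\text{ accepts})$ is
a quotient of two integer determinants. Graph reachability, integer arithmetic and
determinants~\cite{Ber84} are computable in space polylogarithmic in the size of their
input. Composing these procedures, and recomputing intermediate bits on demand,
compares the quotient with $p$ in polynomial space.

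\emph{Lower bound.} Consider a deterministic machine with $B$ bits arranged in a
cycle, all initially $0$. In each move it reads the current bit, overwrites it, changes
state, and advances to the next bit. With $B$ in unary, it is PSPACE-hard to decide
whether it accepts, since it can simulate a step of a space-bounded Turing machine in a
bounded number of sweeps.

Use clocks $x_1,\dots,x_B,y$, and reset $y$ at every event. An event with
$y\notin(1,2)$ restarts the simulation. Every other event performs one move. A
simulation begins with two blank sweeps that reset no $x_i$. Afterwards it writes $1$
in cell $i$ by resetting $x_i$, and writes $0$ by leaving $x_i$ alone. At the next
visit, $x_i<2B$ if $1$ was written. Otherwise at least $2B$ delays greater than $1$
have passed since the last reset, so $x_i>2B$.

The simulation is therefore faithful. If the machine does not accept, the probability
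is $0$. If it accepts, each attempt succeeds with a fixed positive probability, so the
probability is $1$.
\end{proof}

\section{Two-Clock Specifications}\label{sec:two}

Let $\mE$ be the ring of finite sums of functions
$\theta\mapsto\alpha\,\theta^je^{\beta\theta+\beta'}$, where $j\in\mathbb N$ and
$\alpha,\beta,\beta'$ are algebraic. By the Jordan normal form, it contains the entries
of $e^{G(i+j\theta)}$ for every rational matrix $G$ and all integers $i,j$.

\begin{thm}\label{thm:two}
Given $\mC$ and a two-clock DTA $\mA$, one can construct a matrix $H(\theta)$ over
$\mE$, divided into $3\times3$ blocks, a constant $b_0\in\mE$, and a row $a_0$ of
constants in $\mE$, with the following property. Let $\Phi'=H\Phi$ and $\Phi(0)=I$.
Then the linear system
\[
\Phi_{22}(1)\,v=-\Phi_{23}(1)
\]
has a unique solution $v$, and $\Pr(\mC\models\mA)=b_0+a_0v$.
\end{thm}

\begin{proof}
Call the clocks $x$ and $y$. Observe the product at time $0$, and just after each event
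that resets a clock or finds both clocks dead. If an event finds a settled
configuration, stop with the verdict of its class. By Proposition~\ref{prop:settle},
this happens almost surely and gives the correct verdict.

An observed configuration has a control state and a valuation of one of three kinds:
\[
(i+\theta,\,0),\qquad(0,\,i+1-\theta),\qquad\text{each clock is $0$ or dead},
\]
where $i\in\{0,\dots,c-1\}$ and $0<\theta<1$. It is thus described by one of finitely
many \emph{types} and a parameter $\theta$. For the third kind we draw a dummy
parameter uniformly. Let $U(\theta)$ be the vector of acceptance probabilities, indexed
by types.

Let $t$ be the time since the last observation. Until the next one, $\kappa$ changes
only at times $t\le c$ on the following lines:
\begin{itemize}
\item $t\in\mathbb Z$, for all three kinds;
\item $t+\theta\in\mathbb Z$, for the first kind;
\item $t-\theta\in\mathbb Z$, for the second kind.
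\end{itemize}
Between two changes, the control state evolves under a constant rational subgenerator.
On each cell cut out by these lines, the density of the next observation, with a given
control state and reset set, is therefore an entry of a product of rational matrices
and matrix exponentials. The durations in the exponents are integer affine forms in
$\theta$ and $t$. Once both clocks are dead, the next event is observed, and its outcome
has rational probabilities. Integrating over $t$ shows that the probability of a
verdict, or of a given type of the third kind, is a function of $\theta$ in $\mE$.

If the next type is of the first or second kind, its parameter $\theta'$ is as follows.
\[
\begin{array}{c|ccc}
\text{current kind}&\text{first}&\text{second}&\text{third}\\\hline
y\text{ is reset}&\{\theta+t\}&\{t\}&\{t\}\\
x\text{ is reset}&\{-t\}&\{\theta-t\}&\{-t\}
\end{array}
\]
In every case $(\theta,t)\mapsto(\theta,\theta')$ is affine on each cell, with integer
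coefficients and Jacobian $\pm1$. It maps the cell onto the triangle $\theta'<\theta$,
the triangle $\theta'>\theta$, or the whole unit square. So on each triangle, every
entry of the transition kernel is a finite sum of products $f(\theta)g(\theta')$ with
$f,g\in\mE$. Hence there are matrices $A_\pm,B_\pm$ and a vector $b$ over $\mE$ with
\begin{equation}\label{eq:int}
U(\theta)=b(\theta)+A_-(\theta)\int_0^\theta B_-U+A_+(\theta)\int_\theta^1B_+U .
\end{equation}
This equation has only one bounded solution. Indeed, iterating it $r$ times bounds the
difference of two such solutions by a constant times the probability of no verdict
within $r$ observations, and that probability tends to $0$.

Let $Y_-$ and $Y_+$ be the two integrals in~\eqref{eq:int}. They satisfy
\[
Y_-'=B_-(A_-Y_-+A_+Y_++b),\qquad Y_+'=-B_+(A_-Y_-+A_+Y_++b),
\]
with $Y_-(0)=0$ and $Y_+(1)=0$. Write this as $Y'=HY$ for $Y=(Y_-,Y_+,1)$. With
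$v=Y_+(0)$, the boundary conditions become $\Phi_{22}(1)v+\Phi_{23}(1)=0$.

Conversely, any solution $v$ of this linear system yields a bounded solution
$b+A_-Y_-+A_+Y_+$ of~\eqref{eq:int}. This solution must be $U$, and so
$v=\int_0^1B_+U$. Thus $v$ is unique. The initial type is of the third kind, so its
entry of $U$ is constant and equals the corresponding entry of $b(0)+A_+(0)v$.
\end{proof}

\begin{cor}\label{cor:upper}
The two-clock threshold problem is decidable with an oracle for the following problem:
given a system $y'=Hy$ over $\mE$, with initial values $y(0)$ that are constants in
$\mE$, is $y_1(1)=0$?
\end{cor}

\begin{proof}
By Cramer's rule, $\det\Phi_{22}(1)\cdot(\Pr(\mC\models\mA)-p)$ is a polynomial in the
entries of $\Phi(1)$ whose coefficients are constants in $\mE$. The monomials of bounded
degree in the entries of $\Phi$ satisfy a linear system over $\mE$, and a linear
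combination of them can be added as a further component. So the oracle decides whether
the probability equals $p$. If it does not, Theorem~\ref{thm:dtmc} with increasing $n$
finds the sign of the difference.
\end{proof}

\section{Three-Clock Specifications}\label{sec:three}

The aim of this section is the following theorem.

\begin{thm}\label{thm:three}
For three-clock DTA $\mA$ with finite acceptance, deciding
$\Pr(\mP_1\models\mA)>1/2$ is $\Sigma^0_1$-complete. Deciding
$\Pr(\mP_1\models\mA)\ge1/2$, and deciding $\Pr(\mP_1\models\mA)=1/2$, are
$\Pi^0_1$-complete.
\end{thm}

We first show that a DTA can apply linear combinations of certain integral operators.
We then represent counters by polynomials on which these operators act. The main
obstacle is that a clock is useful only while it stays below $c$. Every clock must
therefore be reset again and again, and it can be reset only at random times.

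\subsection{Signed programs}
Let $r\in\{1,2\}$, and take clocks $x_0,\dots,x_r$. The \emph{phases}
$\theta_i=\{x_0-x_i\}$, for $1\le i\le r$, do not change while time passes. Consider an
event at which $u=\{x_0\}$ is uniform on $[0,1)$ and independent of the phases.
Resetting $x_i$ with $i\ge1$ sets $\theta_i$ to $u$. Resetting $x_0$ subtracts $u$ from
all phases modulo $1$. Write $\theta\oplus u$ for the result of adding $u$ to all phases
modulo $1$.

The table lists six kinds of \emph{instructions}. Runs that violate the requirement are
discarded. If the phases have density $f$, the last column gives the unnormalised
density of the phases on the remaining runs.
\[
\begin{array}{c|c|c|l}
&\text{requirement}&\text{reset}&\text{new density at }\theta\\\hline
\sI&&&f(\theta)\\
\sX_i&u<\theta_i&&\theta_if(\theta)\\
\sJ_i&u>\theta_i&x_i&\int_0^{\theta_i}f\,d\theta_i\\
\sE_i&&x_i&\int_0^1f\,d\theta_i\\
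\sR&&x_0&\int_0^1f(\theta\oplus u)\,du\\
\sR_>&u>\theta_1&x_0&\int_{1-\theta_1}^1f(\theta\oplus u)\,du
\end{array}
\]
For the last row, note that the old first phase is $\{\theta_1+u\}$, which is smaller
than $u$ exactly when $\theta_1+u\ge1$. We identify each instruction with its linear
operator on $L^1([0,1]^r)$, which has norm at most $1$. Products of operators act from
right to left.

\begin{defi}[Signed program]
A \emph{signed program} is a finite directed multigraph with a start node and a distinct
final node that has no outgoing edges. Each edge $e$ carries an instruction $T_e$ and a
rational weight $\omega_e$, subject to two conditions:
\begin{enumerate}[(i)]
\item the sum of $|\omega_e|$ over the edges leaving any node is at most $1$;
\item every cycle resets every clock.
\end{enumerate}
For $0<\gamma<1$, its \emph{value} is
\[
\val(\gamma)=\sum_{e_1\cdots e_t}\gamma^t\,\omega_{e_1}\cdots\omega_{e_t}
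\int_{[0,1]^r}T_{e_t}\cdots T_{e_1}1,
\]
where the sum is over all paths from the start node to the final node. It converges
absolutely by~(i).
\end{defi}

\begin{lem}\label{lem:program}
Let $D$ be a common denominator of the weights of a signed program. One can construct a
DTA $\mA$ with $r+1$ clocks and finite acceptance such that, for every rate $\lambda>0$
and $\gamma=\lambda De^{-\lambda D}$,
\[
\Pr(\mP_\lambda\models\mA)=\tfrac12+\tfrac12\gamma^r\val(\gamma).
\]
\end{lem}

\begin{proof}
\emph{Rounds.} The DTA works in rounds, each of which executes one instruction known in
advance. At the beginning of a round, choose a clock $z$ that the instruction does not
reset, and let $h=\lfloor z\rfloor$. The \emph{window} of the round is the time interval
in which
\[
h+D+1<z<h+2D+1 .
\]
The first event in the window is the \emph{sample}. The instruction is executed at the
sample, and the next round begins there. Each window has length $D$ and opens more than
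$D$ time units after the previous sample, so the windows are disjoint. Events outside
windows are ignored.

The run \emph{fails} if a window does not contain exactly one event, or if a requirement
is violated. A second event in a window is recognised by the value of $z$, since $z$ is
not reset before the next sample. An empty window is recognised at the first later
event.

Given the earlier samples, a window contains exactly one event with probability
$\gamma$, and this event is then uniform in the window. Consequently the \emph{digit}
$\lfloor z\rfloor-(h+D+1)\in\{0,\dots,D-1\}$ and the number $u=\{x_0\}$ at the sample
are uniform, and independent of each other and of the earlier samples.

\emph{Following the program.} The first $r$ rounds execute $\sE_1,\dots,\sE_r$, which
makes the phases independent and uniform. From round $r$ on, the digit selects the edge
to be executed in the next round. For this purpose, assign $D|\omega_e|$ digits to each
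edge $e$ leaving the current node, and fail on an unassigned digit. At the final node
no edge is selected. The DTA waits for one more event, to check the last window, and
then accepts if the product of the weights used is positive and rejects otherwise.

By independence of the Poisson increments and induction on $t$, a path $e_1\cdots e_t$
to the final node is completed without failure with probability
\begin{equation}\label{eq:path}
\gamma^{r+t}\,|\omega_{e_1}\cdots\omega_{e_t}|\int T_{e_t}\cdots T_{e_1}1 .
\end{equation}

\emph{Finite control.} Let the program have $V$ nodes. By~(ii), every clock is reset
within any $V$ consecutive edges. A window closes at most $2D+1$ time units after its
round begins. So until the current window closes, all clocks are below
$(V+r+1)(2D+1)$, and guards can read their integer parts.

The DTA also stores the integers $k_i=\lfloor x_0-x_i\rfloor$. Since
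\[
\lfloor x_i\rfloor=\lfloor x_0\rfloor-k_i-[u<\theta_i],
\]
it can test all requirements. When $x_i$ is reset, it sets $k_i=\lfloor x_0\rfloor$.
When $x_0$ is reset, it sets $k_i=-\lfloor x_i\rfloor-1$ for all $i$. Events at integer
clock values have probability zero and can be disregarded.

\emph{Failure.} After a failure the DTA tosses a fair coin, as follows. It resets $x_0$.
If exactly one event occurs while $x_0<2$, it accepts or rejects according to whether
that event had $x_0<1$ or $x_0>1$. Otherwise it resets $x_0$ and tries again. This ends
almost surely, and accepts with probability $1/2$ by symmetry.

Since $\gamma<1$, the run almost surely fails or completes a path. The probability of
acceptance minus that of rejection is therefore the signed sum of~\eqref{eq:path}, which
is $\gamma^r\val(\gamma)$.
\end{proof}

The next lemma is the reason why three clocks suffice. It resets $x_0$, which shifts
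both phases by a random amount, and yet its net effect is only to integrate in each
phase separately.

\begin{lem}\label{lem:refresh}
Let $r=2$ and
\[
\mathsf W=(\sR\sX_1-\sX_1\sR+\sR_>)(\sJ_1+\sJ_2)+\sR\sJ_1\sJ_2 .
\]
If $f(\theta)=f_1(\theta_1)f_2(\theta_2)$, where $f_1,f_2$ are polynomials with
$\int_0^1f_1=\int_0^1f_2=0$, then $\mathsf Wf=\sJ_1\sJ_2f$.
\end{lem}

\begin{proof}
From $u=\{\theta_1+u\}-\theta_1+[\theta_1+u\ge1]$ we get, for any $g$,
\[
(\sR\sX_1-\sX_1\sR+\sR_>)g\,(\theta)=\int_0^1u\,g(\theta\oplus u)\,du .
\]
The polynomial $G=\sJ_1\sJ_2f$ vanishes on the boundary of the unit square. So
$u\mapsto G(\theta\oplus u)$ is continuous and piecewise polynomial, and it equals
$G(\theta)$ at $u=1$. Its derivative is $g(\theta\oplus u)$, where
$g=(\partial_1+\partial_2)G=(\sJ_1+\sJ_2)f$. Integration by parts gives
\[
\int_0^1u\,g(\theta\oplus u)\,du=G(\theta)-\sR G(\theta).\qedhere
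\]
\end{proof}

\subsection{Counters as vanishing moments}
In this subsection there is one variable $\theta$, and we drop the index of $\sJ$ and
$\sE$. Put $\varphi=\theta(1-\theta)$. For $0\le m\le n$ define
\[
w_{m,n}=\frac{d^m}{d\theta^m}\frac{\varphi^n}{n!},\qquad
\bw_{m,n}=(w_{m,n},\,w_{m+1,n+1}).
\]
The index $m$ is the counter. Since $\varphi^n$ vanishes to order $n$ at $0$ and $1$,
\begin{equation}\label{eq:dec}
\sJ w_{m,n}=w_{m-1,n},\quad\sE w_{m,n}=0\quad(1\le m\le n),\qquad\sE w_{0,n}>0 .
\end{equation}
Thus $\sJ$ decrements a positive counter, and $\sE$ annihilates it. We still need an
increment, and an operator that annihilates a counter equal to zero. Both must be given
by fixed combinations of instructions. They come from the following relations.

\begin{lem}\label{lem:contig}
Let $0\le m\le n$, $(A,B)=\bw_{m,n}$ and $C=w_{m+2,n+2}$. Then
\begin{gather}
C=\varphi'B-2(m+1)\sJ B=A-(4n+6)\sJ B,\label{eq:up}\\
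\varphi'A-B=2m\,\sJ A,\qquad A-\varphi'B=(4n-2m+4)\,\sJ B.\label{eq:read}
\end{gather}
\end{lem}

\begin{proof}
Let $h_n=\varphi^n/n!$. From $\varphi''=-2$ and $(\varphi')^2=1-4\varphi$ we get
\[
h_{n+1}'=\varphi'h_n,\qquad h_{n+2}''=h_n-(4n+6)h_{n+1}.
\]
Differentiating the first identity $m$ times and using~\eqref{eq:dec} gives
$B=\varphi'A-2m\sJ A$, also when $m=0$. The same formula at $(m+1,n+1)$ is the first
expression for $C$. Differentiating the second identity $m$ times gives the second
expression. Comparing the two gives the last equation.
\end{proof}

Multiplication by $\varphi'$ is the operator $\sI-2\sX$. Put
\[
\mathsf N(A,B)=(\varphi'A-B,\ A-\varphi'B).
\]
By~\eqref{eq:read}, component $e\in\{1,2\}$ of $\mathsf N\bw_{m,n}$ is $d_e(m,n)$ times
component $e$ of $\sJ\bw_{m,n}$, where
\[
d_1(m,n)=2m,\qquad d_2(m,n)=4n-2m+4 .
\]

For the increment, fix an integer $a\ge1$ and put $a'=a+3$. Suppose that
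$(m,n)=(aj+i,\,a'j+i)$, so that $a'm-an=3i$. Take $2a'$ times the first expression
in~\eqref{eq:up} and subtract $a$ times the second. The parameter $j$ cancels, leaving
\[
(2a'-a)C=2a'\varphi'B-aA-(12i+4a'-6a)\sJ B .
\]
So for each $i$ there is a $2\times2$ matrix of combinations of instructions, independent
of $j$, that sends $\bw_{m,n}=(A,B)$ to $\bw_{m+1,n+1}=(B,C)$. Let $\mathsf U$ be the
composition of these matrices for $i=0,\dots,a'-1$, in this order. Then
\begin{equation}\label{eq:inc}
\mathsf U\,\bw_{aj,\,a'j}=\bw_{a(j+1)+3,\ a'(j+1)}\qquad\text{for all }j\ge0 .
\end{equation}

\subsection{The reduction}
We use the following theorem of Conway~\cite{Con72}. Let $\rho_0,\dots,\rho_{K-1}$ be
positive rationals such that $g(v)=\rho_{v\bmod K}\,v$ is an integer for all integers
$v\ge1$. Given these data and $v_0\ge1$, it is $\Sigma^0_1$-complete to decide whether
$g^t(v_0)=1$ for some $t\ge0$. (Take a two-counter machine that empties its counters
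before halting. Encode a configuration as $\pi_q2^i3^j$, where the $\pi_q$ are distinct
primes greater than $3$, except that $\pi_q=1$ for the halting state.)

Choose $a$ so that every $a/\rho_i$ is an integer that is at least $3$. One phase, the
\emph{source}, holds the current value $v$. The other, the \emph{target}, accumulates
$g(v)$. For $v\ge1$, $b=a/\rho_{v\bmod K}$ and $0\le j\le g(v)$, put
\[
F_{v,j}=\bw_{m,\,a'v}\otimes\bw_{aj,\,a'j},\qquad m=av-bj=b\,(g(v)-j).
\]
This is a vector of four polynomials, indexed by $(e,e')\in\{1,2\}^2$. The first tensor
factor is a function of the source, and the second of the target. A \emph{block} is a
matrix whose entries are rational combinations of words of instructions.

\begin{lem}\label{lem:step}
For either choice of source there is a $4\times4$ block $\mathsf{Step}_b$, depending only
on $a$ and $b$, in which every word resets all three clocks, such that
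\[
\mathsf{Step}_b\,F_{v,j}=
\begin{cases}m\,F_{v,j+1}&\text{if }j<g(v),\\0&\text{if }j=g(v).\end{cases}
\]
\end{lem}

\begin{proof}
First apply $\mathsf U$ to the target. By~\eqref{eq:inc}, the result is $\bw\otimes\bw'$
with $\bw=\bw_{m,a'v}$ and $\bw'=\bw_{a(j+1)+3,\,a'(j+1)}$. Since $v=(m+bj)/a$, the
factors that $\mathsf N$ produces on $\bw$ are
\[
d_1=2m,\qquad d_2=\Bigl(\frac{4a'}a-2\Bigr)m+\frac{4a'b}a\,j+4 .
\]
On $\bw'$ they are
\[
d_1'=2a(j+1)+6,\qquad d_2'=(4a'-2a)(j+1)-2 .
\]
Each $d_e$ is affine in $(m,j)$ with a nonzero coefficient of $m$. Each $d'_{e'}$ is a
nonconstant affine function of $j$ alone. So for each $(e,e')$ there are rationals
$\alpha,\beta,\zeta$, depending only on $a,b,e,e'$, such that
$m=\alpha d_e+\beta d'_{e'}+\zeta$.

Let row $(e,e')$ of the block $\mathsf Z$ be that row of
\[
\alpha\,\mathsf N\otimes\sJ+\beta\,\sJ\otimes\mathsf N+\zeta\,\sJ\otimes\sJ .
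\]
Then $\mathsf Z(\bw\otimes\bw')=m\,\sJ\bw\otimes\sJ\bw'$. Define
\[
\mathsf{Step}_b=\mathsf W\,(\sJ^{b-2}\otimes\sJ)\,\mathsf Z\,(\sI\otimes\mathsf U),
\]
where $\mathsf W$ acts on each component.

If $j=g(v)$, then $m=0$ and the result is zero. Otherwise $m\ge b$, and
by~\eqref{eq:dec} the vector to which $\mathsf W$ is applied is
\[
m\,\bw_{m-b+1,\,a'v}\otimes\bw_{a(j+1)+1,\,a'(j+1)} .
\]
Both counters are positive, so each component is a product of two polynomials with
integral zero. By Lemma~\ref{lem:refresh}, $\mathsf W$ acts on it as $\sJ\otimes\sJ$,
which gives $mF_{v,j+1}$.

Finally, the factor $\sJ^{b-2}\otimes\sJ$ resets $x_1$ and $x_2$ because $b\ge3$, and
every word of $\mathsf W$ resets $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The upper bounds follow from Theorem~\ref{thm:dtmc}. For the lower bounds we need three
more blocks.
\begin{itemize}
\item $\mathsf{Init}$ is a $4\times1$ block that turns the constant $1$ into
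$F_{v_0,0}$. It only multiplies by polynomials.
\item $\mathsf{Switch}$ has as output component $(e,e')$ the result of applying $\sE$, in
the source, to input component $(1,e')$, and multiplying by component $e$ of
$\bw_{0,0}=(1,\varphi')$ in the source. By~\eqref{eq:dec}, it sends $F_{v,j}$ to zero if
$j<g(v)$. It sends $F_{v,g(v)}$ to a positive multiple of $F_{g(v),0}$, with source and
target exchanged.
\item $\mathsf{Finish}$ is a $1\times4$ block that applies $\sJ^a$, in the source, to
component $(1,1)$. On $F_{v,0}$ the result has integral $\sE w_{a(v-1),a'v}$. This is
positive if $v=1$ and zero otherwise.
\end{itemize}

Arrange the blocks in a finite control graph. A control node records which phase is the
source, $v\bmod K$, $j\bmod K$, and whether $j=0$. The start node leads by
$\mathsf{Init}$ to the node for $v=v_0$ and $j=0$. The other edges are:
\begin{itemize}
\item from every control node, $\mathsf{Step}_b$ with the appropriate $b$, which
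increments $j$;
\item if $j>0$, $\mathsf{Switch}$, which exchanges the phases, replaces $v\bmod K$ by
$j\bmod K$, and sets $j=0$;
\item if $j=0$, $\mathsf{Finish}$, which leads to the final node.
\end{itemize}
Every cycle of this graph contains a $\mathsf{Step}$.

Pad all words with $\sI$ to a common length $h\ge1$, and multiply all blocks by a
rational $\varepsilon>0$. Replace each control node by four nodes, one for each
component. Replace each word by a chain of $h$ edges, with its coefficient on the first
edge and weight $1$ on the others. For small $\varepsilon$ condition~(i) holds, and~(ii)
holds by Lemma~\ref{lem:step}. So we have a signed program.

By absolute convergence, we may group the terms of $\val(\gamma)$ by paths of the control
graph. A path with blocks $B_1,\dots,B_t$ contributes
\[
(\varepsilon\gamma^h)^t\int B_t\cdots B_11 .
\]
It contributes zero unless it takes exactly $g(v)$ steps before each switch from the
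value $v$, and finishes at $v=1$. Every path that does so contributes a positive amount.
Hence $\val(\gamma)>0$ if the orbit of $v_0$ contains $1$, and $\val(\gamma)=0$
otherwise.

Lemma~\ref{lem:program} with $r=2$ and $\lambda=1$ gives a three-clock DTA whose
acceptance probability exceeds $1/2$ in the first case and equals $1/2$ in the second.
This proves the claims for $>$ and $=$. Negating $\mathsf{Init}$ proves the claim
for~$\ge$.
\end{proof}

\begin{rem}
Theorems~\ref{thm:dtmc} and~\ref{thm:three} together show that, for three clocks, no
computable function of the input bounds a nonzero value of
$|\Pr(\mC\models\mA)-1/2|$ from below.
\end{rem}

\subsection{What two clocks can compute}
With a single phase, signed programs still solve linear ODEs. This gives a lower bound
to accompany Corollary~\ref{cor:upper}.

\begin{prop}\label{prop:lower}
Let $y'=A(z)y$, where $A$ is a square matrix over $\mathbb Q[z]$ and $y(0)$ is rational.
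One can construct a rational $\lambda$ and a two-clock DTA $\mA$ such that
$\Pr(\mP_\lambda\models\mA)-1/2$ is a positive multiple of $y_1(1/e)$.
\end{prop}

\begin{proof}
Put $r=1$ and $\gamma=1/e$. Let $N\ge1$ be an integer that is at least twice the sum of
the absolute values of all coefficients in $A$. For $0\le j<N$ put
\[
y^{(j)}(\theta)=y\bigl(\gamma(j+\theta)/N\bigr),\qquad
\mathsf A_j=\frac1N\,A\Bigl(\frac{j\gamma\sI+\gamma\sX_1}N\Bigr).
\]
The entries of $\mathsf A_j$ are rational combinations of words in $\gamma\sI$ and
$\gamma\sX_1$, of total absolute weight at most $1/2$. Picard iteration gives
\[
y^{(j)}(1)=y^{(j)}(0)+\gamma\sE_1\mathsf A_j\sum_{t\ge0}
(\gamma\sJ_1\mathsf A_j)^t\,y^{(j)}(0).
\]

Build a program fragment with entry, loop and exit nodes for each component of $y$. From
an entry node, two $\sI$-edges of weight $1/2$ lead to the corresponding loop node and
exit node. The words of $\sJ_1\mathsf A_j$ join loop nodes to loop nodes, and the words of
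$\sE_1\mathsf A_j$ join loop nodes to exit nodes. The factors $\gamma$ are supplied by the
definition of $\val$. The fragment satisfies~(i) and maps $y^{(j)}(0)$ to
$(\gamma/2)\,y^{(j)}(1)$.

For $r=1$, the operators $\sR_>$ and $\sJ_1$ coincide. Take two copies of the loop nodes
and alternate these two instructions, so that~(ii) holds too. Concatenate the $N$
fragments, feed in a small positive rational multiple of $y(0)$, and join the first
component to the final node. The value is a positive multiple of $y_1(\gamma)$. Now apply
Lemma~\ref{lem:program} with $\lambda=1/D$, for which $\lambda De^{-\lambda D}=1/e$.
\end{proof}

The numbers $y_1(1/e)$ include all sums $\sum_ip_i(1/e)\exp(q_i(1/e))$ with
$p_i,q_i\in\mathbb Q[z]$ and $q_i(0)=0$. Whether such a sum vanishes is decidable under
Schanuel's conjecture~\cite{MW96}. We know of no unconditional algorithm, even for this
special case.

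\section{Conclusion}\label{sec:concl}

For any number of clocks, the integral equations of~\cite{CHKM11} can be replaced by a
finite rational DTMC whose size is polynomial in the number of correct bits. Approximate
verification is PSPACE-complete. Exact verification is decidable with one clock and
undecidable with three.

For two clocks we have an exact finite linear system, but no decision procedure. A proof
of undecidability would show that the zero test of Corollary~\ref{cor:upper} is
undecidable. A decision procedure would give an unconditional zero test for the values
in Proposition~\ref{prop:lower}. We also do not know whether the exponent $O(k^2)$ in
Theorem~\ref{thm:dtmc} can be lowered to $O(k)$.

\begin{thebibliography}{99}

\bibitem{ABKMT16} S.~Akshay, P.~Bouyer, S.~N.~Krishna, L.~Manasa and A.~Trivedi.
Stochastic timed games revisited. In \emph{MFCS}, 2016. arXiv:1607.05671.

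\bibitem{AD94} R.~Alur and D.~L.~Dill. A theory of timed automata.
\emph{Theoret. Comput. Sci.} 126:183--235, 1994.

\bibitem{ABD15} E.~Asarin, N.~Basset and A.~Degorre. Entropy of regular timed languages.
\emph{Inform. and Comput.} 241:142--176, 2015.

\bibitem{ASSB00} A.~Aziz, K.~Sanwal, V.~Singhal and R.~Brayton. Model-checking
continuous-time Markov chains. \emph{ACM Trans. Comput. Log.} 1:162--170, 2000.

\bibitem{Ber84} S.~J.~Berkowitz. On computing the determinant in small parallel time
using a small number of processors. \emph{Inform. Process. Lett.} 18:147--150, 1984.

\bibitem{BBBC18} N.~Bertrand, P.~Bouyer, T.~Brihaye and P.~Carlier. When are stochastic
transition systems tameable? \emph{J. Log. Algebr. Methods Program.} 99, 2018.
arXiv:1703.04806.

\bibitem{BBB14} N.~Bertrand, P.~Bouyer, T.~Brihaye, Q.~Menet, C.~Baier, M.~Gr\"o{\ss}er
and M.~Jurdzi\'nski. Stochastic timed automata.
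\emph{Log. Methods Comput. Sci.} 10(4:6), 2014.

\bibitem{BF09} P.~Bouyer and V.~Forejt. Reachability in stochastic timed games.
In \emph{ICALP}, 2009.

\bibitem{BKKKR11} T.~Br\'azdil, J.~Kr\v{c}\'al, J.~K\v{r}et\'insk\'y, A.~Ku\v{c}era and
V.~\v{R}eh\'ak. Measuring performance of continuous-time stochastic processes using timed
automata. In \emph{HSCC}, 2011. arXiv:1101.4204.

\bibitem{CDKM11} T.~Chen, M.~Diciolla, M.~Kwiatkowska and A.~Mereacre. Time-bounded
verification of CTMCs against real-time specifications. In \emph{FORMATS}, 2011.

\bibitem{CHKM11} T.~Chen, T.~Han, J.-P.~Katoen and A.~Mereacre. Model checking of
continuous-time Markov chains against timed automata specifications.
\emph{Log. Methods Comput. Sci.} 7(1:12), 2011.

\bibitem{Con72} J.~H.~Conway. Unpredictable iterations. In \emph{Proc. Number Theory
Conference}, Boulder, pages 49--52, 1972.

\bibitem{DHS09} S.~Donatelli, S.~Haddad and J.~Sproston. Model checking timed and
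stochastic properties with CSL$^{\mathrm{TA}}$.
\emph{IEEE Trans. Software Eng.} 35:224--240, 2009.

\bibitem{FKLXZ18} Y.~Feng, J.-P.~Katoen, H.~Li, B.~Xia and N.~Zhan. Monitoring CTMCs by
multi-clock timed automata. In \emph{CAV}, 2018.

\bibitem{Fu13} H.~Fu. Approximating acceptance probabilities of CTMC-paths on multi-clock
deterministic timed automata. In \emph{HSCC}, 2013. arXiv:1210.4787.

\bibitem{GK84} I.~Gohberg and M.~A.~Kaashoek. Time varying linear systems with boundary
conditions and integral operators I. \emph{Integral Equations Operator Theory} 7, 1984.

\bibitem{LT99} C.~Lindemann and A.~Th\"ummler. Transient analysis of deterministic and
stochastic Petri nets with concurrent deterministic transitions.
\emph{Perform. Eval.} 36--37:35--54, 1999.

\bibitem{MW96} A.~Macintyre and A.~J.~Wilkie. On the decidability of the real exponential
field. In \emph{Kreiseliana}, A~K~Peters, 1996.

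\bibitem{Sze75} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. 4th edition,
Amer. Math. Soc., 1975.

\bibitem{Tur69} P.~Turakainen. Generalized automata and stochastic languages.
\emph{Proc. Amer. Math. Soc.} 21:303--309, 1969.

\end{thebibliography}

\end{document}
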